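\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dmu}{\,\mathrm{d}\mu}
\newcommand{\db}{\bar{\partial}}

\title{A short proof that the Wehrl entropy has Gaussian optimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and self-contained proof of De Palma's theorem that thermal Gaussian states have the least Wehrl entropy among all states with the same von Neumann entropy.
The proof treats any number of modes at once and covers states of infinite energy.
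The key idea is to perturb the oscillator Hamiltonian by a Toeplitz operator, and to let the symbol of this operator evolve under the classical Ornstein--Uhlenbeck semigroup.
The logarithm of the partition function cannot decrease along this flow, by a commutator identity and the inequality between the arithmetic and the geometric mean.
No rearrangement, tensorization argument or result on quantum channels is needed.
\end{abstract}

\section{Introduction}
A heterodyne measurement turns a state $\hat\rho$ of $M$ bosonic modes into a probability density on phase space, the Husimi $Q$ representation of $\hat\rho$ \cite{husimi}.
The differential entropy of this density is the Wehrl entropy $W(\hat\rho)$ \cite{wehrl79}.
Lieb proved Wehrl's conjecture that $W$ is smallest on coherent states \cite{lieb}, and Carlen derived the same bound from the logarithmic Sobolev inequality \cite{carlen}.

How small can $W(\hat\rho)$ be when the von Neumann entropy $S(\hat\rho)$ is prescribed?
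De Palma showed that the minimum is attained on a thermal Gaussian state \cite{depalma}; for the multimode case see also \cite{dtg-multi}.
His proof has three layers.
The first is the constrained minimum output entropy theorem for the one-mode quantum-limited amplifier \cite{dtg-cmoe}, which in turn rests on a majorization theorem for passive states \cite{dtg-passive} and on sharp Schatten norm estimates \cite{dtg-norms}.
The second is a limit of infinite amplification, controlled by the Berezin--Lieb inequality.
The third is an induction on the number of modes, based on data processing for the quantum conditional entropy.
Beigi and Rahimi-Keshari found another proof of the first layer through a meta logarithmic Sobolev inequality \cite{brk}.
Multimode entropy inequalities for Gaussian channels have since been obtained from qubit inequalities and a central limit theorem \cite{bm}, and from regularized minimizers and an interpolation theorem for quadratic forms \cite{openai,ga}.

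We prove De Palma's theorem (Theorem~\ref{thm:entropy}) directly, without any of these tools.
The theorem follows from the fact that the heterodyne measurement contracts the relative entropy to the thermal state at inverse temperature $\beta$ by the factor $(1-e^{-\beta})/\beta$ (Theorem~\ref{thm:contraction}).
By duality, this is an upper bound on the partition function of the oscillator perturbed by a Toeplitz operator.
We let the symbol of the perturbation flow to a constant, where the bound is an equality, and check the sign of one derivative (Lemma~\ref{lem:key}).
Only a classical function evolves, and the entropy of a quantum state is never differentiated.
The only facts about the von Neumann entropy that we use are the Gibbs variational principle and lower semicontinuity.

Several ideas come from earlier work.
The duality between entropy inequalities and inequalities of Brascamp--Lieb type is developed in \cite{cce} and, for quantum systems, in \cite{bsw}.
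Proofs of such inequalities by monotonicity along a heat flow appear in \cite{cll,bcct}, with a fermionic version in \cite{cl} and an entropic version for bosons in \cite{dt}.
The logarithmic mean of two eigenvalues, shifted by a Boltzmann factor, is the one in the chain rule of Carlen and Maas \cite{cm}.
The works closest to ours are \cite{bm,ga}, which also derive entropy bounds from the contraction of the relative entropy to a Gaussian state, and \cite{openai,ga}, which also pair a Gibbs equation with the generator of thermal relaxation.
What we add is the monotonicity of the partition function along the classical flow, which to our knowledge is new.

Sections~\ref{sec:gauss}, \ref{sec:husimi} and \ref{sec:OU} set up Gaussian systems, the Husimi $Q$ representation and the Ornstein--Uhlenbeck semigroup.
The results are stated in Section~\ref{sec:main} and proved in Sections~\ref{sec:contraction} and \ref{sec:entropy}.
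We conclude in Section~\ref{sec:concl}.
Appendix~\ref{app:aux} proves two routine lemmas.

\section{Gaussian quantum systems}\label{sec:gauss}
Let $\hat a_1,\ldots,\hat a_M$ be the annihilation operators on the Fock space of $M$ modes, with $[\hat a_i,\hat a_j^\dag]=\delta_{ij}$, and let $\hat N=\sum_j\hat a_j^\dag\hat a_j$.
A state $\hat\rho$ has \emph{finite energy} if $\Tr[\hat N\hat\rho]<\infty$.
We fix $E>0$ and put
\begin{equation}\label{eq:constants}
\beta:=\ln\frac{E+1}{E}\;,\qquad k:=1-e^{-\beta}=\frac{1}{E+1}\;,\qquad \lambda:=\frac{k}{\beta}=\int_0^1e^{-\beta s}\,\dd s\in(0,1)\;.
\end{equation}
The thermal Gaussian state with $E$ photons per mode is $\hat\omega:=k^Me^{-\beta\hat N}$.
Its von Neumann entropy is
\begin{equation}\label{eq:g}
S(\hat\omega)=M\,g(E)\;,\qquad g(E):=(E+1)\ln(E+1)-E\ln E\;,
\end{equation}
and $g$ extends to an increasing bijection of $[0,\infty]$.

We use two textbook properties of $S(\hat\rho)=-\Tr[\hat\rho\ln\hat\rho]$ (see e.g.\ \cite{wehrl78}).
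First, $S$ is lower semicontinuous in the trace norm.
Second, let $\hat H$ be self-adjoint and bounded below, with $\Tr e^{-\hat H}<\infty$.
Then the Gibbs variational principle states that
\begin{equation}\label{eq:gibbs}
S(\hat\sigma)-\Tr[\hat H\hat\sigma]\le\ln\Tr e^{-\hat H}
\end{equation}
for every state $\hat\sigma$ with $\Tr[\hat H\hat\sigma]<\infty$, with equality if $\hat\sigma\propto e^{-\hat H}$.
In particular, a state of finite energy has finite entropy, and its relative entropy to $\hat\omega$ is
\begin{equation}\label{eq:Dq}
D(\hat\rho\|\hat\omega)=\beta\Tr[\hat N\hat\rho]-S(\hat\rho)-M\ln k=S(\hat\omega)-S(\hat\rho)+\beta\left(\Tr[\hat N\hat\rho]-ME\right).
\end{equation}

\section{The Husimi \emph{Q} representation and Toeplitz operators}\label{sec:husimi}
For $\z\in\mathbb C^M$, let $|\z\rangle=e^{-|\z|^2/2}e^{\sum_jz_j\hat a_j^\dag}|0\rangle$ be the coherent state, which satisfies $\hat a_j|\z\rangle=z_j|\z\rangle$.
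With $\dd\mu:=\dd^{2M}z/\pi^M$ we have $\int|\z\rangle\langle\z|\dmu=\hat{\mathbb I}$.
We write $\partial_j=\partial/\partial z_j$ and $\db_j=\partial/\partial\bar z_j$.

\begin{definition}[Husimi $Q$ representation and Wehrl entropy]
For a state $\hat\rho$,
\begin{equation}
Q(\hat\rho)(\z):=\langle\z|\hat\rho|\z\rangle\in[0,1]\;,\qquad W(\hat\rho):=-\int Q(\hat\rho)\ln Q(\hat\rho)\dmu\in[0,\infty]\;.
\end{equation}
\end{definition}

The function $Q(\hat\rho)$ is a real-analytic probability density with second moment
\begin{equation}\label{eq:moment}
\int|\z|^2\,Q(\hat\rho)\dmu=\Tr[\hat N\hat\rho]+M\;.
\end{equation}
For the thermal state,
\begin{equation}\label{eq:gamma}
\gamma:=Q(\hat\omega)=k^Me^{-k|\z|^2}\;,\qquad W(\hat\omega)=M\left(\ln(E+1)+1\right).
\end{equation}
Let $\hat\rho$ have finite energy and write $Q=Q(\hat\rho)$.
Then $Q\ln(Q/\gamma)$ is integrable, because it lies between $-\gamma$ and $-Q\ln\gamma$.
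By \eqref{eq:moment},
\begin{equation}\label{eq:Dc}
D(Q\|\gamma):=\int Q\ln\frac Q\gamma\dmu=W(\hat\omega)-W(\hat\rho)+k\left(\Tr[\hat N\hat\rho]-ME\right).
\end{equation}

\begin{definition}[Toeplitz operator]
For a bounded measurable $f:\mathbb C^M\to\mathbb C$,
\begin{equation}
\hat T(f):=\int f(\z)\,|\z\rangle\langle\z|\dmu\;,\qquad\text{so that}\qquad\Tr[\hat\rho\,\hat T(f)]=\int f\,Q(\hat\rho)\dmu\;.
\end{equation}
\end{definition}

\begin{lemma}\label{lem:T}
For bounded $f$ we have $\|\hat T(f)\|\le\|f\|_\infty$, $\hat T(f)^\dag=\hat T(\bar f)$ and
\begin{equation}\label{eq:schwarz}
\hat T(f)^\dag\,\hat T(f)\le\hat T(|f|^2)\;,\qquad\hat T(f)\,\hat T(f)^\dag\le\hat T(|f|^2)\;.
\end{equation}
If $f$ is a Schwartz function, then, as sesquilinear forms on the domain of $\hat N$,
\begin{equation}\label{eq:comm}
\hat a_j\,\hat T(f)=\hat T(z_jf)\;,\qquad[\hat a_j,\hat T(f)]=\hat T(\db_jf)\;.
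\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:aux}.
\end{proof}

\section{The Ornstein--Uhlenbeck semigroup}\label{sec:OU}
The classical Ornstein--Uhlenbeck semigroup with invariant density $\gamma$ has generator
\begin{equation}\label{eq:L}
L:=\sum_{j=1}^M\left(\partial_j\db_j-\frac k2\left(z_j\partial_j+\bar z_j\db_j\right)\right)
\end{equation}
and is given by Mehler's formula (see e.g.\ \cite{bgl})
\begin{equation}\label{eq:mehler}
(P_th)(\z)=\int h\left(r\z+\sqrt{1-r^2}\,\w\right)\gamma(\w)\dmu(\w)\;,\qquad r=e^{-kt/2}\;.
\end{equation}
We call a real function on $\mathbb C^M$ \emph{regular} if it is the sum of a constant and a Schwartz function.

\begin{lemma}\label{lem:OU}
Let $\phi$ be real, smooth and constant outside a compact set, with $\int e^\phi\gamma\dmu=1$.
Then $\phi_t:=\ln P_te^\phi$ is regular for all $t\ge0$, the map $t\mapsto\phi_t$ is differentiable in the supremum norm, and
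\begin{equation}\label{eq:flow}
\frac{\dd\phi_t}{\dd t}=L\phi_t+\sum_{j=1}^M|\db_j\phi_t|^2\;.
\end{equation}
Moreover, there is a constant $C$ such that $\phi_t(\z)\le Ce^{-kt/2}\left(1+|\z|^2\right)$ for all $t$ and $\z$.
\end{lemma}
\begin{proof}
Put $h=e^\phi$.
By \eqref{eq:mehler}, $P_th\ge\inf h>0$, and $P_th$ is a fixed constant plus a dilated Gaussian convolution of a function in $C_c^\infty$.
The last term is a Schwartz function that depends smoothly on $t\ge0$.
This gives regularity and differentiability, and \eqref{eq:flow} follows from $\frac{\dd}{\dd t}P_th=LP_th$ by the chain rule.
Since $h$ is Lipschitz and $1-\sqrt{1-r^2}\le r$,
\[
\phi_t(\z)\le(P_th)(\z)-1=\int\left(h\left(r\z+\sqrt{1-r^2}\,\w\right)-h(\w)\right)\gamma(\w)\dmu(\w)\le Cr\left(1+|\z|^2\right).\qedhere
\]
\end{proof}

\section{Main results}\label{sec:main}
We first state the form of the inequality that the flow proves.

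\begin{theorem}[contraction of the relative entropy]\label{thm:contraction}
For every $\beta>0$ and every $M$-mode state $\hat\rho$ of finite energy,
\begin{equation}\label{eq:contraction}
D\left(Q(\hat\rho)\,\|\,Q(\hat\omega)\right)\le\frac{1-e^{-\beta}}{\beta}\;D(\hat\rho\|\hat\omega)\;.
\end{equation}
\end{theorem}
\begin{proof}
See Section~\ref{sec:contraction}.
\end{proof}

\begin{remark}
The constant cannot be improved.
If $\hat\rho$ is $\hat\omega$ displaced by $\w$, both sides of \eqref{eq:contraction} equal $k|\w|^2$.
\end{remark}

The energy terms on the two sides of \eqref{eq:contraction} cancel, and what remains gives the main theorem.

\begin{theorem}[Gaussian optimizers for the Wehrl entropy \cite{depalma}]\label{thm:entropy}
Every $M$-mode state $\hat\rho$ satisfies
\begin{equation}\label{eq:entropy}
W(\hat\rho)\ge M\left(\ln\left(g^{-1}\left(\frac{S(\hat\rho)}{M}\right)+1\right)+1\right),
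\end{equation}
and equality holds for the thermal Gaussian states, the vacuum included.
\end{theorem}
\begin{proof}
See Section~\ref{sec:entropy}.
\end{proof}

\section{Proof of Theorem~\ref{thm:contraction}}\label{sec:contraction}
For a bounded real function $\phi$, define
\begin{equation}\label{eq:F}
F(\phi):=\sup_{\hat\sigma}\left(\int\phi\,Q(\hat\sigma)\dmu-\lambda\,D(\hat\sigma\|\hat\omega)\right),
\end{equation}
where $\hat\sigma$ ranges over the states of finite energy.
The operator $\hat H_\phi:=\beta\hat N-\hat T(\phi)/\lambda$ is a bounded perturbation of $\beta\hat N$.
It therefore has an orthonormal basis of eigenvectors in the domain of $\hat N$, and by the min-max principle its eigenvalues differ from those of $\beta\hat N$ by at most $\|\phi\|_\infty/\lambda$.
Hence the Gibbs state
\begin{equation}
\hat\rho_\phi:=e^{-\hat H_\phi}\big/\Tr e^{-\hat H_\phi}
\end{equation}
exists and has finite energy.
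By \eqref{eq:gibbs} and \eqref{eq:Dq} it attains the supremum in \eqref{eq:F}, and $F(\phi)=\lambda\ln\big(k^M\Tr e^{-\hat H_\phi}\big)$.

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
For every regular $\phi$,
\begin{equation}\label{eq:key}
\int\Big(L\phi+\sum_{j=1}^M|\db_j\phi|^2\Big)\,Q(\hat\rho_\phi)\dmu\ge0\;.
\end{equation}
\end{lemma}
\begin{proof}
Write $\hat\rho=\hat\rho_\phi$ and $u_j=\db_j\phi$.
Since $\phi$ is real, $-L\phi=\operatorname{Re}\sum_j\left(kz_j\bar u_j-\db_j\bar u_j\right)$.
So we can fix $j$, drop it from the notation, and show that
\begin{equation}\label{eq:goal}
I:=\int\left(kz\bar u-\db\bar u\right)Q(\hat\rho)\dmu\quad\text{is real and}\quad I\le\int|u|^2\,Q(\hat\rho)\dmu\;.
\end{equation}
Put $\hat B:=\hat T(u)$.
Let $\hat\rho=\sum_np_n|\psi_n\rangle\langle\psi_n|$ with all $p_n>0$, and let $a_{mn}$ and $B_{mn}$ be the matrix elements of $\hat a$ and $\hat B$ in the basis $\{\psi_n\}$.

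By \eqref{eq:comm}, $\hat B=[\hat a,\hat T(\phi)]$.
Up to an additive constant, $\hat T(\phi)=\lambda(\beta\hat N+\ln\hat\rho)$.
Since $[\hat a,\hat N]=\hat a$, we get
\begin{equation}\label{eq:B}
B_{mn}=\lambda\,a_{mn}\ln\frac{p_n}{e^{-\beta}p_m}\;.
\end{equation}
Applying \eqref{eq:comm} to $\bar u$ gives
$\hat T(kz\bar u-\db\bar u)=k\,\hat a\hat B^\dag-[\hat a,\hat B^\dag]=\hat B^\dag\hat a-e^{-\beta}\hat a\hat B^\dag$.
Taking the expectation in $\hat\rho$,
\begin{equation}\label{eq:I}
I=\sum_{m,n}\left(p_n-e^{-\beta}p_m\right)a_{mn}\,\overline{B_{mn}}\;.
\end{equation}
The series converges absolutely by the Cauchy--Schwarz inequality, as $\hat B$ is bounded and $\hat\rho$ has finite energy.
Now insert $x-y=\ln(x/y)\int_0^1x^{1-s}y^s\,\dd s$ with $x=p_n$ and $y=e^{-\beta}p_m$, and use \eqref{eq:B}:
\begin{align}
I&=\frac1\lambda\int_0^1e^{-\beta s}\sum_{m,n}p_n^{1-s}\,p_m^s\,|B_{mn}|^2\,\dd s\nonumber\\
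&\le\frac1\lambda\int_0^1e^{-\beta s}\left((1-s)\Tr[\hat\rho\,\hat B^\dag\hat B]+s\Tr[\hat\rho\,\hat B\hat B^\dag]\right)\dd s\;\le\;\Tr\left[\hat\rho\,\hat T(|u|^2)\right].
\end{align}
The first inequality is $p_n^{1-s}p_m^s\le(1-s)p_n+sp_m$.
The second follows from \eqref{eq:schwarz} and $\int_0^1e^{-\beta s}\,\dd s=\lambda$.
This proves \eqref{eq:goal}.
\end{proof}

\begin{lemma}\label{lem:dual}
For every real $\phi\in C_c^\infty(\mathbb C^M)$,
\begin{equation}\label{eq:dual}
F(\phi)\le\ln\int e^\phi\gamma\dmu\;.
\end{equation}
\end{lemma}
\begin{proof}
Adding a constant to $\phi$ shifts both sides by that constant.
We may thus take $\phi$ and $\phi_t$ as in Lemma~\ref{lem:OU}, and prove that $F(\phi)\le0$.

The function $t\mapsto F(\phi_t)$ is continuous, since \eqref{eq:F} is $1$-Lipschitz in the supremum norm.
Use $\hat\rho_{\phi_t}$ as a trial state for $F(\phi_{t+\delta})$.
By \eqref{eq:flow} and Lemma~\ref{lem:key},
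\begin{equation}
\liminf_{\delta\downarrow0}\frac{F(\phi_{t+\delta})-F(\phi_t)}{\delta}\ge\int\frac{\dd\phi_t}{\dd t}\,Q(\hat\rho_{\phi_t})\dmu\ge0\;.
\end{equation}
Hence $F(\phi_t)$ is nondecreasing.
By Lemma~\ref{lem:OU}, $\phi_t\le\epsilon\,(1+|\z|^2)$ with $\epsilon=Ce^{-kt/2}$.
When $t$ is so large that $\epsilon<\lambda\beta$, \eqref{eq:moment} and \eqref{eq:gibbs} with $\hat H=(\beta-\epsilon/\lambda)\hat N$ give
\begin{equation}
F(\phi)\le F(\phi_t)\le\epsilon\,(M+1)+\lambda M\ln\frac{1-e^{-\beta}}{1-e^{-\beta+\epsilon/\lambda}}\;.
\end{equation}
The right-hand side tends to $0$ as $t\to\infty$.
\end{proof}

Now let $\hat\rho$ have finite energy, and write $Q=Q(\hat\rho)$.
By \eqref{eq:F} and \eqref{eq:dual}, every real $\phi\in C_c^\infty$ satisfies
\begin{equation}\label{eq:DV}
\int\phi\,Q\dmu-\ln\int e^\phi\gamma\dmu\le\lambda\,D(\hat\rho\|\hat\omega)\;.
\end{equation}
Since $Q$ is real-analytic and not identically zero, the open set $\{Q>0\}$ has full measure.
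Choose smooth cutoffs $0\le\chi_n\le1$, compactly supported in this set and converging to $1$ on it, and take $\phi=\chi_n\ln(Q/\gamma)$.
Then $|\phi|\,Q\le Q\,|\ln(Q/\gamma)|$ and $e^\phi\gamma\le Q+\gamma$.
By dominated convergence the left-hand side of \eqref{eq:DV} tends to $D(Q\|\gamma)$, and \eqref{eq:contraction} follows.
\qed

\section{Proof of Theorem~\ref{thm:entropy}}\label{sec:entropy}
Equality for the thermal states follows from \eqref{eq:g} and \eqref{eq:gamma}, which also hold at $E=0$.
To prove \eqref{eq:entropy} we may assume that $W(\hat\rho)<\infty$.

If $\hat\rho$ has finite energy, we substitute \eqref{eq:Dq} and \eqref{eq:Dc} into \eqref{eq:contraction}.
The energy terms cancel because $k=\lambda\beta$, and we obtain for every $E>0$
\begin{equation}\label{eq:tangent}
W(\hat\rho)-W(\hat\omega)\ge\lambda\left(S(\hat\rho)-S(\hat\omega)\right).
\end{equation}
By Lemma~\ref{lem:approx} and the lower semicontinuity of $S$, \eqref{eq:tangent} also holds if the energy of $\hat\rho$ is infinite.
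In particular, $S(\hat\rho)<\infty$.

If $S(\hat\rho)>0$, choose $E=g^{-1}(S(\hat\rho)/M)$.
The right-hand side of \eqref{eq:tangent} then vanishes, and $W(\hat\rho)\ge W(\hat\omega)$ is \eqref{eq:entropy}.
If $S(\hat\rho)=0$, then \eqref{eq:tangent} and $\lambda<1$ give $W(\hat\rho)\ge M\left(\ln(E+1)+1-g(E)\right)$, and \eqref{eq:entropy} follows as $E\to0$.
\qed

\section{Conclusions}\label{sec:concl}
We have derived the sharp lower bound on the Wehrl entropy at fixed von Neumann entropy from the monotonicity of a partition function along the classical Ornstein--Uhlenbeck flow.
The optimal constant $\lambda$ arises in Lemma~\ref{lem:key} as the logarithmic mean of $1$ and $e^{-\beta}$.
That lemma is checked one ladder operator at a time in the eigenbasis of the full Gibbs state, so entanglement among the modes requires no separate argument.
Lieb's bound $W\ge M$ is not used, and is recovered in the limit of zero temperature.
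The further results of \cite{depalma} on majorization and on $p\to q$ norms are not addressed here.

\appendix
\section{Auxiliary lemmas}\label{app:aux}
\begin{proof}[Proof of Lemma~\ref{lem:T}]
The map $(V\psi)(\z)=\langle\z|\psi\rangle$ is an isometry from the Fock space into $L^2(\mu)$, and $\hat T(f)=V^\dag fV$.
This gives the norm bound and the adjoint, and \eqref{eq:schwarz} follows from $VV^\dag\le1$.

Let $\xi$ and $\psi$ be in the domain of $\hat N$.
The first identity in \eqref{eq:comm} follows from $\langle\hat a_j^\dag\xi|\z\rangle=z_j\langle\xi|\z\rangle$.
By the definition of $|\z\rangle$, the function $e^{|\z|^2/2}\langle\xi|\z\rangle$ is holomorphic, and $\db_j\big(e^{|\z|^2/2}\langle\z|\psi\rangle\big)=e^{|\z|^2/2}\langle\z|\hat a_j\psi\rangle$.
Therefore
\[
-\db_j\big(\langle\xi|\z\rangle\langle\z|\psi\rangle\big)=\langle\hat a_j^\dag\xi|\z\rangle\langle\z|\psi\rangle-\langle\xi|\z\rangle\langle\z|\hat a_j\psi\rangle\;.
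\]
Multiplying by $f$ and integrating by parts gives the second identity.
\end{proof}

\begin{lemma}\label{lem:approx}
If $W(\hat\rho)<\infty$, there are states $\hat\rho_r$, $0<r<1$, of finite energy such that $\hat\rho_r\to\hat\rho$ in trace norm and $W(\hat\rho_r)\to W(\hat\rho)$ as $r\to1$.
\end{lemma}
\begin{proof}
Let $\hat\rho_r:=r^{\hat N}\hat\rho\,r^{\hat N}/c_r$ with $c_r:=\Tr[r^{2\hat N}\hat\rho]$.
Its energy is finite because $\hat Nr^{2\hat N}$ is bounded.
Since the contractions $r^{\hat N}$ converge strongly to $\hat{\mathbb I}$, we have $c_r\to1$ and $\hat\rho_r\to\hat\rho$ in trace norm.
Write $Q=Q(\hat\rho)$ and $\eta(x)=-x\ln x$.
From $r^{\hat N}|\z\rangle=e^{-(1-r^2)|\z|^2/2}\,|r\z\rangle$ we get
\[
Q(\hat\rho_r)(\z/r)=y_r(\z)\,Q(\z)\;,\qquad y_r(\z):=c_r^{-1}e^{-(r^{-2}-1)|\z|^2}\;,
\]
and so $W(\hat\rho_r)=r^{-2M}\int\eta(y_rQ)\dmu$.
As $r\to1$, $y_r\to1$ pointwise, and eventually $y_r\le2$ everywhere.
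Then
\[
0\le\eta(y_rQ)=y_r\,\eta(Q)+Q\,\eta(y_r)\le2\,\eta(Q)+Q\;,
\]
and dominated convergence applies.
\end{proof}

\end{document}
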